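\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
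\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Defect Formation beyond the Benjamin--Feir Line]
{Defect Formation beyond the Benjamin--Feir Line for the
Complex Ginzburg--Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional complex Ginzburg--Landau equation
\[
 \partial_tA=(1+i\alpha)\partial_x^2A+(1+i\beta)(1-|A|^2)A
\]
in the parameter range
\[
 1+\alpha\beta\le0,\qquad 1+\alpha^2\le19(1+\beta^2),
\]
which contains every Benjamin--Feir unstable pair with \(|\alpha|\le4\).
We prove that there are open sets of data, with modulus arbitrarily close to
one and arbitrarily small derivatives, whose solutions develop space--time
defects. For stationary ergodic data of this kind with full local support,
defects appear with positive spatial density at all late times. Phase
turbulence is therefore not free of defects in infinite volume, however close
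the parameters are to the Benjamin--Feir line. The mechanism is a weak, slowly
accelerating source that carries the local wave number from almost zero to
almost one. We construct it to exponential accuracy and correct it to an exact
solution by means of a convex Carleman weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex Ginzburg--Landau equation describes an extended medium near a Hopf
bifurcation. In one space dimension, and in the frame rotating with the
uniform oscillation, it reads
\begin{equation}\label{eq:cgl}
 A_t=(1+i\alpha)A_{xx}+(1+i\beta)(1-|A|^2)A,\qquad \alpha,\beta\in\R.
\end{equation}
It has the plane waves \(\sqrt{1-k^2}\,e^{-i(kx+(\alpha-\beta)k^2t)}\),
\(|k|<1\). Beyond the Benjamin--Feir line, that is, for \(1+\alpha\beta<0\),
all of them are linearly unstable. Simulations on long rings then show two
chaotic regimes. Near the line, \(|A|\) stays close to one and only the phase
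is disordered; this is \emph{phase turbulence}. Farther away, \(A\) keeps
vanishing at isolated points of space--time. It has been asked since the early
1990s whether the first regime remains free of such defects in infinite volume,
or whether they are merely too rare to be observed. We show that defects do
form, up to the Benjamin--Feir line, in an explicit range of parameters.

We say that \(A\) has a \emph{defect} in a compact space--time rectangle if
\(A\ne0\) on its boundary and the winding number of \(A\) along the boundary is
nonzero. Then \(A\) vanishes inside, and so does every uniformly close
continuous function. For \(0<\delta<1/2\) and \(n\in\mathbb N\), the class of
\emph{weakly modulated data} is
\[
 \mathcal U_{\delta,n}:=\bigl\{e^{r-i\varphi}:\ r,\varphi\in C^\infty(\R;\R),\
 \norm r_{C^n}+\norm{\varphi'}_{C^n}<\delta\bigr\}.
\]
Near each point, such a function is close to an equilibrium \(e^{i\varphi_0}\).

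\subsection{Related Literature}

Phase turbulence goes back to Kuramoto and Tsuzuki \cite{KT}; see \cite{AK} for
a review. Its numerical boundary with defect turbulence was located in
\cite{Shraiman}. Whether this boundary collapses onto the Benjamin--Feir line
as the system grows is discussed in \cite{Chate,EG}, where simulations could
not decide the matter. Brusch, Torcini, van Hecke, Zimmermann and B\"ar
\cite{Brusch} related defect formation to a saddle-node bifurcation of
modulated waves. They conjectured that phase turbulence persists in the
thermodynamic limit in a region adjacent to the line. Recent asymptotic and
numerical work for nearly real coefficients suggests that phase turbulence is
transient \cite{LKK}.

The closest rigorous result is due to van Baalen \cite{vB}. For
\(\alpha^2<1/2\) and small \(|1+\alpha\beta|\), he proves that suitable small
even perturbations never produce defects on rings of length
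\(L\le c|1+\alpha\beta|^{-37/64}\), and he records the infinite domain as open.
For the real equation, phase slips arising from Eckhaus-unstable states are
constructed in \cite{EGW}. We know of no earlier proof that defects form from
weakly modulated data near the Benjamin--Feir line.

Our argument uses several known ideas. Khanin, Khmelev and Sobolevskii
\cite{KKS} showed that an accelerating step in a bounded potential makes the
velocities in a Hamilton--Jacobi equation grow logarithmically. Equation
\eqref{eq:cgl} has no external potential, and an accelerating source takes its
place. Sources and sinks are studied in \cite{vSH}, and the Burgers description
of weak shocks between wave trains in \cite{DSSS}. We match a viscous layer to
outer solutions as in \cite{GX}, with the exponential weights of
\cite{Sattinger}. Iterating on shrinking complex domains to gain exponential
accuracy is Neishtadt's method \cite{Neishtadt}. The passage to an exact
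solution rests on an identity of Tr\`eves \cite{Treves}, which we localize in
the manner customary for Carleman estimates \cite[Chapter~28]{Hormander}.

\subsection{Outline and Main Result}

Complex conjugation reverses the signs of \(\alpha\) and \(\beta\). We may
therefore assume \(\alpha>0>\beta\), and we set
\[
 \gamma:=\alpha-\beta>0,\qquad b:=1+\alpha\beta\le0 .
\]

\noindent\emph{Step 1: an accelerating source.}
In backward time \(\tau\), a slowly varying phase with wave number
\(k=\varphi_x\) formally obeys
\begin{equation}\label{eq:burgers}
 \varphi_\tau+\gamma\varphi_x^2=\nu(k)\varphi_{xx},\qquad
 \nu(k):=-b+\frac{2(1+\beta^2)k^2}{1-k^2}.
\end{equation}
Since \(b\le0\), the viscosity is positive for all \(0<k<1\). We take a shock
of \eqref{eq:burgers} of small constant strength whose mean wave number
decreases logarithmically in \(\tau\). In forward time it is a source, and it
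raises the wave number from \(k_0\approx0\) to \(k_1\approx1\).

\noindent\emph{Step 2: exponential accuracy.}
Because the plane waves are unstable, algebraically small errors are not good
enough. Analyticity in \(\tau\) lets us reduce the residual to
\(O(e^{-c_*\tau})\), with \(c_*\) independent of the strength of the source
(Proposition~\ref{prop:source}).

\noindent\emph{Step 3: correction and defect formation.}
The unstable manifold of the plane wave \(k_1\) contains a solution with a
defect (Lemma~\ref{lem:Z}). We attach this solution to the source and remove
the residual on a backward cone, leaving the initial data free. The necessary
right inverse is built in Proposition~\ref{prop:inverse}.

The parameter range is
\begin{equation}\label{eq:range}
 1+\alpha\beta\le0,\qquad 1+\alpha^2\le19(1+\beta^2).
\end{equation}
The second inequality holds automatically if \(|\alpha|\le4\).

\begin{theorem}[Defects from weakly modulated data]\label{thm:main}
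Assume \eqref{eq:range}, and let \(0<\delta<1/2\) and \(n\in\mathbb N\). For
every sufficiently large \(T\) there are a datum
\(A_*=e^{r_*-i\varphi_*}\in\mathcal U_{\delta,n}\) with compactly supported
\(r_*\) and \(\varphi_*\), a compact interval \(I\), and \(\eps>0\) with the
following property. Every solution of \eqref{eq:cgl} whose continuous initial
datum satisfies
\[
 \norm{A(0)}_{L^\infty(\R)}\le2,\qquad \norm{A(0)-A_*}_{L^\infty(I)}\le\eps
\]
has a defect in \([T-1,T+1]\times[0,2\pi]\).
\end{theorem}

\begin{proof}
Let \(A\) be the solution given by Proposition~\ref{prop:defect}. For each
\(x_0\), its datum \(A(-T)\) lies within \(O(k_0)\) of an equilibrium of modulus
one in the local norm \(\norm\cdot_{(x_0)}\) of Appendix~\ref{app}. By
Lemma~\ref{lem:cauchy} and interpolation, \(A(1-T)=e^{r-i\varphi}\) belongs to
\(\mathcal U_{\delta',n}\), where \(\delta'\to0\) as \(k_0\to0\), uniformly in
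\(T\). A defect persists under uniformly small perturbations, so
Lemma~\ref{lem:cauchy} provides \(I\) and \(\eps\) for this datum.

Now multiply \(r\) and \(\varphi\) by \(\chi(x/L)\), where
\(\chi\in C_c^\infty\) equals one near zero. For large \(L\) the datum is
unchanged on \(I\). It lies in \(\mathcal U_{C\delta',n}\), because
\(|\varphi(x)|\le|\varphi(0)|+\delta'|x|\). Choose \(k_0\) so that
\(C\delta'<\delta\), shift time, and rename \(T-1\) as \(T\).
\end{proof}

\begin{corollary}[Large rings and random data]\label{cor:main}
Assume \eqref{eq:range}, fix \(\delta\) and \(n\), and let \(T\) be sufficiently
large.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For all sufficiently large \(L\), a nonempty open set of \(L\)-periodic
data in \(\mathcal U_{\delta,n}\) with winding number zero produces defects.
\item Let \(A(0)=e^{r-i\varphi}\), where \((r,\varphi')\) is a continuous
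stationary ergodic random field with \(|r|\le1/2\). Suppose that the support of
its law, for locally uniform convergence, contains the pairs arising from
\(\mathcal U_{\delta,n}\). Then there is \(c_T>0\) such that, almost surely for
all large \(L\), the set \([T-1,T+1]\times[0,L]\) contains at least \(c_TL\)
disjoint rectangles with a defect.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), extend \(r_*\) and \(\varphi_*\) periodically. For (ii), the event that
\((r,\varphi')\) is uniformly close to \((r_*,\varphi_*')\) on \(I\) has positive
probability. On this event a phase rotation of \(A(0)\) satisfies the
hypothesis of the theorem. Apply the ergodic theorem to its translates.
\end{proof}

An example for (ii) is \((r,\varphi')=\delta(\tanh G_1,\tanh G_2)\), where
\(G_1,G_2\) are independent centered Gaussian fields with covariance
\(e^{-x^2}\).

\begin{remark}[Scope]
The phase \(\varphi_*\) has small derivatives but is not itself small. We
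obtain no lower bound on \(c_T\) that is uniform in \(T\). Thus we rule out the
absence of defects, but we do not prove that they form at a positive rate in a
statistically stationary state. The second inequality in \eqref{eq:range} is
used only in Lemma~\ref{lem:symbol}, and we do not know how to remove it.
\end{remark}

\section{The accelerating source}\label{sec:source}

Fix \(0<k_0<k_1<1\). We choose, in this order, a small \(\theta\le1/10\), a
large \(d\), a small \(\eta\), and a large \(\Lambda\). Implicit constants do
not depend on \(d\), \(\eta\), \(\Lambda\), or the index of an iteration. In
this section \(o(1)\) refers to \(\Lambda\to\infty\) with \(\eta\) fixed. We fix
a smooth \(\zeta\colon\R\to[0,1]\) that vanishes on \((-\infty,0]\) and equals
one on \([1,\infty)\).

\subsection{Polar equations and the inviscid profile}

Let \(\tau=\Lambda-t\) and \(B=e^{r-i\varphi}\). The relative residual of \(B\) is
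\[
 \Rc:=B^{-1}\bigl[B_t-(1+i\alpha)B_{xx}-(1+i\beta)(1-|B|^2)B\bigr]
 =-(1+i\beta)E_1+iE_2,
\]
where \(E=(E_1,E_2)\) is given by
\begin{equation}\label{eq:polar}
\begin{aligned}
 E_1&=1-e^{2r}-\varphi_x^2+N_1,&
 N_1&=r_\tau+r_{xx}+r_x^2+\alpha(\varphi_{xx}+2r_x\varphi_x),\\
 E_2&=\varphi_\tau+\gamma\varphi_x^2+N_2,&
 N_2&=\beta r_\tau-\gamma(r_{xx}+r_x^2)+b(\varphi_{xx}+2r_x\varphi_x).
\end{aligned}
\end{equation}
We use these expressions also for complex \(\tau\), \(r\) and \(\varphi\). All
holomorphic functions constructed below are real for real \(\tau\). Write
\(\rr(k):=\frac12\log(1-k^2)\), and define
\[
 k_*(\tau):=k_1-\eta^2\log\frac\tau\Lambda,\qquad
 X(\tau):=2\gamma\int_\Lambda^\tau k_*,\qquad
 \Phi(\tau):=\gamma\int_\Lambda^\tau(k_*^2-\eta^2).
\]
Then \(k_*(\Lambda')=k_0\) for
\(\Lambda':=\Lambda\exp((k_1-k_0)/\eta^2)\). The shock lies at \(\xi=0\), where
\(\xi:=x-X(\tau)\). A subscript \(\tau\) denotes the derivative at fixed \(x\),
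and a dot the derivative at fixed \(\xi\). Thus
\(f_\tau=\dot f-2\gamma k_*f_\xi\).

The characteristic that reaches the shock at time \(s\) from the side
\(\pm\xi>0\) carries the wave number \(k_\pm(s):=k_*(s)\mp\eta\). It is the line
\(x=X(s)+2\gamma k_\pm(s)(\tau-s)\), so that
\begin{equation}\label{eq:label}
 \xi=2\gamma\Bigl[(\eta^2\pm\eta)(s-\tau)-\eta^2\tau\log\frac s\tau\Bigr],\qquad
 J:=\partial_sx=2\gamma\Bigl[\pm\eta+\eta^2\Bigl(1-\frac\tau s\Bigr)\Bigr].
\end{equation}
In the coordinates \((\tau,s)\) we have \(\partial_x=J^{-1}\partial_s\), and the
derivative at fixed \(s\) is \(D:=\partial_\tau+2\gamma k_\pm\partial_x\). Set
\[
 k^\inv:=k_\pm(s),\qquad \varphi^\inv:=\Phi(s)+\gamma k_\pm(s)^2(\tau-s).
\]
Differentiation gives \(\varphi^\inv_x=k^\inv\) and
\(\varphi^\inv_\tau+\gamma(\varphi^\inv_x)^2=0\). Both branches equal
\(\Phi(\tau)\) at \(\xi=0\).

We work in the set
\[
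 \Dc:=\bigl\{(\tau,\xi)\in\mathbb C\times\R:\
 \Lambda/2\le\Re\tau\le5\Lambda',\ |\Im\tau|\le\theta\Re\tau,\
 |\xi|\le\eta^{-4}|\tau|\bigr\}.
\]
For \((\tau,\xi)\in\Dc\) put \(s_0:=|\tau|+|\xi|/(2\gamma\eta)\). Solving
\eqref{eq:label} for its linear term in \(s\) gives a contraction of the disc
\(|s-s_0|\le s_0/6\), with constant \(O(\eta)\). This defines \(s(\tau,\xi)\),
holomorphic in \(\tau\), and on each side of the shock
\begin{equation}\label{eq:inviscid}
 |s-\tau|\lesssim\frac{|\xi|}\eta,\qquad
 |k^\inv-k_\pm(\tau)|\lesssim\eta^2\log\frac1\eta,\qquad
 |\dot k^\inv|+|k^\inv_\xi|\lesssim\frac\eta{|\tau|}.
\end{equation}

\begin{proposition}[Exponentially accurate source]\label{prop:source}
There are \(\theta,c_*>0\) such that the following holds for all small \(\eta\)
and all \(\Lambda\ge\Lambda_0(\eta)\). On the real region
\(\Lambda\le\tau\le2\Lambda'\), \(|\xi|\le\tau/\eta\), there is a nonvanishing
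function \(B\), of class \(C^1\) in \(t\) and \(C^2\) in \(x\), with
\(|\Rc|\lesssim e^{-c_*\tau}\) and
\begin{equation}\label{eq:B}
 \Bigl|\frac{B_x}B+ik^\inv\Bigr|+\bigl||B|^2-1+(k^\inv)^2\bigr|
 \lesssim\eta\bigl(e^{-\theta\eta|\xi|}+\tau^{-1/2}\bigr).
\end{equation}
\end{proposition}

\subsection{Outer solutions and the viscous layer}

\begin{lemma}[Outer solutions]\label{lem:outer}
There is \(c_1>0\), independent of \(\theta\) and \(\eta\), such that each half
\(\pm\xi\ge0\) of \(\Dc\) carries smooth functions
\(r^\pm=\rr(k^\inv)+\tilde r\) and \(\varphi^\pm=\varphi^\inv+\tilde\varphi\),
holomorphic in \(\tau\), with
\[
 |\partial_\xi^jE(r^\pm,\varphi^\pm)|\lesssim e^{-c_1\eta|\xi|},\qquad
 |\partial_\xi^j\tilde r|+|\partial_\xi^{j+1}\tilde\varphi|
 \lesssim\eta|\tau|^{-1/2}+e^{-c_1\eta|\xi|}\qquad(j\le3).
\]
On \(|\xi|\le2\eta^{-2}\), the functions \(\tilde r,\tilde\varphi\) and their
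derivatives are \(o(1)\).
\end{lemma}

\begin{proof}
In the coordinates \((\tau,s)\), start from \(r_0=\rr(k_\pm)\) and \(\phi_0=0\).
Put \(\varphi_n=\varphi^\inv+\phi_n\) and define
\[
 \phi_{n+1}=-\int_s^\tau
 \bigl[\gamma(\partial_x\phi_n)^2+N_2(r_n,\varphi_n)\bigr]\,d\tau',\qquad
 r_{n+1}=\tfrac12\log\bigl[1-(\partial_x\varphi_n)^2+N_1(r_n,\varphi_n)\bigr].
\]
The integral is taken along a segment, at fixed \(s\). By \eqref{eq:polar},
\begin{equation}\label{eq:outer-residual}
 E(r_n,\varphi_n)=\bigl(e^{2r_{n+1}}-e^{2r_n},\ D(\phi_n-\phi_{n+1})\bigr).
\end{equation}
We estimate the increments \(\Delta r_n=r_n-r_{n-1}\) and
\(\Delta\phi_n=\phi_n-\phi_{n-1}\).

Fix a value \(s_0\) that occurs in \(\Dc\), and let
\(\Omega(\epsilon)=\{|s-s_0|<\epsilon s_0,\ |\tau|<(1+\epsilon)s_0\}\). On
\(\Omega(1/2)\) we have \(|J|\asymp\eta\) and \(k_\pm(s)=k_*(s_0)+O(\eta)\). For
a small constant \(c_0\) and \(1\le n\le N:=\lfloor c_0\eta^2s_0\rfloor\), set
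\[
 \epsilon_n:=\frac1{8\sqrt{nN}},\qquad
 \Omega_n:=\Omega\Bigl(\frac12-\sum_{j<n}\epsilon_j\Bigr)\supset\Omega(1/4),\qquad
 h_n:=\frac1{\eta s_0\epsilon_n}.
\]
Then \(h_n\le8c_0\eta\), \(s_0h_n^2/n\le64c_0\), and
\(h_n\asymp\sqrt{c_0n/s_0}\). Let
\(\omega:=\exp(|\tau-s|/s_0-3)\in[e^{-3},1]\) and
\(|f|_n:=\sup_{\Omega_n}\omega^{-n}|f|\).

Since \(n\epsilon_n\le1\), the weight \(\omega^n\) varies by a bounded factor on
bidiscs of radius \(\epsilon_ns_0\). By Cauchy's inequalities, a derivative of
order \(j\le2\) in \((\tau,x)\) therefore costs a factor \(Ch_n^j\) when we pass
from \(|\cdot|_n\) to \(|\cdot|_{n+1}\). The integral from \(s\) to \(\tau\) has
norm at most \(s_0/n\). As long as \(|\phi_j|+|r_j-r_0|\lesssim\eta\) on
\(\Omega_n\) for \(j\le n\), the functions \(\partial_x\phi_j\),
\(\partial_xr_j\) and \(N_1(r_j,\varphi_j)\) are \(O(h_n)\) on \(\Omega_{n+1}\).
The logarithm is then well defined, and
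\[
 |\Delta\phi_{n+1}|_{n+1}\lesssim\frac{s_0}n
 \bigl(h_n|\Delta r_n|_n+h_n^2|\Delta\phi_n|_n\bigr),\qquad
 |\Delta r_{n+1}|_{n+1}\lesssim h_n\bigl(|\Delta r_n|_n+|\Delta\phi_n|_n\bigr).
\]
Hence \(d_n:=|\Delta\phi_n|_n+\sqrt{c_0}\,h_n^{-1}|\Delta r_n|_n\) satisfies
\(d_{n+1}\le C(\sqrt{c_0}+\eta)d_n\le d_n/4\) if \(c_0\) is small. At the first
step \(N_1,N_2=O(\eta/s_0)\), so \(d_1\lesssim\eta\). The induction closes and
gives
\begin{equation}\label{eq:increments}
 |\Delta\phi_n|+s_0^{1/2}|\Delta r_n|\lesssim\eta2^{-n}
 \quad\text{on }\Omega(1/4),\qquad n\le N.
\end{equation}
On \(\Omega(1/5)\), each derivative in \((\tau,x)\) gains a further factor
\(C/(\eta s_0)\).

The iterates themselves do not depend on \(s_0\). With
\(\kappa:=c_0\eta/(2\gamma)\), define
\[
 (\tilde r,\tilde\varphi):=\sum_{n\ge1}\zeta(\kappa|\xi|-n)\,
 (\Delta r_n,\Delta\phi_n).
\]
Only indices \(n<\kappa|\xi|\) contribute, and \(\kappa|\xi|+2\le N\) for the
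value \(s_0\) attached to \((\tau,\xi)\). If \(n=\lfloor\kappa|\xi|\rfloor\), then
\((r^\pm,\varphi^\pm)\) differs from \((r_n,\varphi_n)\) by \(O(2^{-n})\),
together with derivatives. The asserted bounds follow from
\eqref{eq:outer-residual} and \eqref{eq:increments}, with
\(c_1=c_0/(4\gamma)\). Finally, \(\Delta\phi_n\) vanishes at \(\tau=s\), so
\(|\Delta\phi_n|\lesssim2^{-n}|\xi|/s_0\). This gives the last assertion.
\end{proof}

From now on \(\nu\) stands for \(\nu(k_*(\tau))\). It satisfies
\(\Re\nu\asymp1\) and \(\Im\nu=O(\eta^2)\). The Burgers layer is
\[
 \varphi^\inn:=\Phi+k_*\xi-\frac\nu\gamma
 \log\Bigl(2\cosh\frac{\gamma\eta\xi}\nu\Bigr),\qquad
 k^\inn:=\varphi^\inn_\xi=k_*-\eta\tanh\frac{\gamma\eta\xi}\nu .
\]

\begin{lemma}[Matched approximation]\label{lem:matched}
If \(\theta\) is small, there is a smooth pair \(u^0=(r^0,\varphi^0)\) on
\(\Dc\), holomorphic in \(\tau\), such that
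\begin{gather}
 |E(u^0)|+|\partial_\xi E(u^0)|\lesssim\eta^3e^{-2\theta\eta|\xi|},
 \label{eq:u0-res}\\
 |\varphi^0_\xi-k^\inn|\lesssim\eta^{3/2},\qquad
 |r^0-\rr(k_*)|\lesssim\eta,\qquad
 |r^0_\xi|+|r^0_{\xi\xi}|+|\varphi^0_{\xi\xi}|\lesssim\eta^2,
 \label{eq:u0-size}\\
 |\varphi^0_\xi-k^\inv|+|r^0-\rr(k^\inv)|+|r^0_\xi|
 \lesssim\eta\bigl(e^{-\theta\eta|\xi|}+|\tau|^{-1/2}\bigr).
 \label{eq:u0-inv}
\end{gather}
\end{lemma}

\begin{proof}
Put \(\varpi:=\alpha+2\beta k_*\rr'(k_*)\) and
\[
 r^\inn:=\rr(k^\inn)+\frac{\varpi k^\inn_\xi}{2(1-k_*^2)}.
\]
We have \(k^\inn_\xi=O(\eta^2e^{-c\eta|\xi|})\), and its \(\xi\)-derivatives are
\(O(\eta^3e^{-c\eta|\xi|})\). On \(|\xi|\le2\eta^{-2}\), the dot derivatives of
\(r^\inn\) and \(\varphi^\inn-\Phi\) are \(o(1)\). Up to errors
\(O(\eta^3e^{-c\eta|\xi|})+o(1)\), the pair \((r^\inn,\varphi^\inn)\) therefore
satisfies there
\[
 N_1=\varpi k^\inn_\xi,\qquad
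 1-e^{2r}-\varphi_x^2=-\varpi k^\inn_\xi,
\]
and
\[
 N_2=\bigl[b+2(b-\beta\gamma)k_*\rr'(k_*)\bigr]k^\inn_\xi=-\nu k^\inn_\xi,\qquad
 \varphi_\tau+\gamma\varphi_x^2=\gamma\bigl[(k^\inn-k_*)^2-\eta^2\bigr]
 =\nu k^\inn_\xi .
\]
Here we used \(b-\beta\gamma=1+\beta^2\). Thus \(E\) and \(\partial_\xi E\) are of
the size of these errors.

On \(\eta^{-2}\le\pm\xi\le2\eta^{-2}\), both \((r^\inn,\varphi^\inn)\) and
\((r^\pm,\varphi^\pm)\) agree with
\(\bigl(\rr(k_\pm(\tau)),\Phi(\tau)+k_\pm(\tau)\xi\bigr)\) up to
\(O(e^{-c\eta|\xi|})+o(1)\), together with derivatives. Join them there by the
cutoff \(\zeta(\eta^2|\xi|-1)\). For \(|\xi|\ge\eta^{-2}\) we have
\(e^{-c\eta|\xi|}\lesssim\eta^3e^{-c\eta|\xi|/2}\). All claims now follow from
Lemma~\ref{lem:outer} and \eqref{eq:inviscid} once \(\Lambda\) is large.
\end{proof}

\subsection{Exponential accuracy}

We use the weighted norms
\[
 \norm f_j:=\sum_{i\le j}\norm{e^{\theta\eta|\xi|}\partial_\xi^if}_{L^2(\R)}
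\]
and, for real \(n\ge0\), the triangles
\[
 S_n:=\{\tau:\ |\Im\tau|<\theta(\Re\tau-\tau_n),\ \Re\tau<5\Lambda'-nd\},\qquad
 \tau_n:=\Lambda/2+nd.
\]
The disc of radius \(\theta d/8\) about a point of \(S_{n+1/2}\) lies in
\(S_n\). Set \(U:=2\gamma(k^\inn-k_*)\).

\begin{lemma}[The linearized Burgers layer]\label{lem:scalar}
Fix \(\theta\) sufficiently small. If \(f\) is holomorphic on \(S_n\) and
\(\norm f_1\le1\) there, then
\(\dot\psi+U\psi_\xi-\nu\psi_{\xi\xi}=f\) has a holomorphic solution that
satisfies, on \(S_{n+1/2}\),
\[
 \norm\psi_0\lesssim\eta^{-2},\qquad
 \norm{\psi_\xi}_0\lesssim\eta^{-1},\qquad
 \norm{\psi_{\xi\xi}}_1\lesssim\eta^{-1/2},\qquad
 \norm{\dot\psi_\xi}_0\lesssim d^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take zero data at the vertex \(\tau_n\) and iterate Duhamel's formula for
\(\nu\partial_\xi^2\) along segments from \(\tau_n\). The resulting Volterra
series converges in \(\norm\cdot_1\), uniformly on \(S_n\), to a holomorphic
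solution.

Consider a ray \(\tau=\tau_n+(1+i\vartheta)h\) with \(|\vartheta|<\theta\). On it
\((1+i\vartheta)U=U^0+O(\theta\eta)\), where
\(U^0:=-2\gamma\eta\tanh(\gamma\eta\xi/\Re\nu)\) is real. For
\(y=e^{\theta\eta|\xi|}\psi\), integration by parts and Young's inequality give
\[
 \frac12\frac d{dh}\norm y_{L^2}^2\le
 \int\Bigl(\frac12U^0_\xi+\theta\eta U^0\sgn\xi+C\theta^2\eta^2\Bigr)|y|^2\,d\xi
 +C\norm y_{L^2},
\]
with \(C\) independent of \(\theta\). Since \(\sech^2+|\tanh|\ge1\), the bracket
is at most \(-c\theta\eta^2\) for small \(\theta\). We fix such a \(\theta\) and
obtain \(\norm\psi_0\lesssim\eta^{-2}\) on \(S_n\).

For a large constant \(\lambda_0\), let
\[
 H(\tau,\tau'):=\partial_\xi\exp\Bigl(\Bigl(\int_{\tau'}^\tau\nu\Bigr)
 \partial_\xi^2-\lambda_0\eta^2(\tau-\tau')\Bigr),\qquad
 g:=f-U\psi_\xi+\lambda_0\eta^2\psi .
\]
Then \(\psi_\xi(\tau)=\int_{\tau_n}^\tau H(\tau,\tau')g(\tau')\,d\tau'\). For
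\(|\arg(\tau-\tau')|\le\theta\), the Gaussian kernel gives the following
operator bounds in \(\norm\cdot_0\):
\[
 \norm H\le C|\tau-\tau'|^{-1/2}e^{-\lambda_0\eta^2|\tau-\tau'|/2},\qquad
 \norm{\partial_\tau H}\le C|\tau-\tau'|^{-3/2}.
\]
It follows that
\(\sup\norm{\psi_\xi}_0\le C\lambda_0^{-1/2}
\bigl(\lambda_0\eta^{-1}+\sup\norm{\psi_\xi}_0\bigr)\).
Fixing \(\lambda_0\) large, we find \(\norm{\psi_\xi}_0\lesssim\eta^{-1}\) and
\(\norm g_0\lesssim1\) on \(S_n\).

Next let \(\hat\tau\in S_{n+1/2}\) and \(|\tau-\hat\tau|<\theta d/8\), and route
the integral through \(\hat\tau-d/2\). The part from \(\hat\tau-d/2\) to \(\tau\)
is holomorphic on this disc and has size \(O(d^{1/2})\). Its derivative at
\(\hat\tau\) is therefore \(O(d^{-1/2})\). In the other part we differentiate
the kernel and get \(O(\int_{d/2}^\infty h^{-3/2}dh)=O(d^{-1/2})\). This bounds
\(\dot\psi_\xi\).

Finally, the differentiated equation gives
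\(\norm{\psi_{\xi\xi\xi}}_0\lesssim1+\eta\norm{\psi_{\xi\xi}}_0\), and
interpolation gives
\(\norm{\psi_{\xi\xi}}_0\lesssim
\norm{\psi_\xi}_0^{1/2}\norm{\psi_{\xi\xi\xi}}_0^{1/2}+\eta\norm{\psi_\xi}_0\).
Together they yield the remaining bound.
\end{proof}

Let \(\Lc\) be the linearization of \(E\) at \(u^0\). It acts on pairs
\(v=(\rho,\psi)\), for which we write
\([v]:=\norm\rho_2+\norm{\psi_\xi}_1\). Let \(\ell:=\eta^{-3}\) and
\(\chi_n(\xi):=1-\zeta(|\xi|/\ell-n)\). For \(\tau\in S_n\), the interval
\(|\xi|\le(n+3)\ell\) lies in \(\Dc\).

\begin{lemma}[Approximate right inverse]\label{lem:approx}
Let \(n\ge1\), and let \(F=(F_1,F_2)\) be holomorphic on \(S_n\), supported in
\(|\xi|\le(n+1)\ell\), with \(\norm F_1\le1\). There is a holomorphic \(v\) on
\(S_{n+1}\), supported in \(|\xi|\le(n+2)\ell\), with
\[
 \norm v_2\lesssim\eta^{-2},\qquad [v]\lesssim\eta^{-1},\qquad
 \norm{\Lc v-F}_1\lesssim d^{-1/2}+\eta^{1/2}.
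\]
\end{lemma}

\begin{proof}
Write \(k=k_*(\tau)\), \(a^2=1-k^2\) and \(z=\partial_\xi\), and set
\[
 P:=z^2+2\beta kz-2a^2,\qquad P_1:=\alpha z-2k,\qquad
 P_2:=2k(1+\beta^2)-\gamma z .
\]
By \eqref{eq:polar} and \eqref{eq:u0-size},
\begin{align*}
 \Lc_1v&=\dot\rho+P\rho+P_1\psi_\xi+\mathsf e(\rho,\psi)+\mathrm{rem},\\
 \Lc_2v&=G+\beta\dot\rho+P_2\rho_\xi+b\psi_{\xi\xi}+\mathrm{rem},
 \qquad G:=\dot\psi+U\psi_\xi,
\end{align*}
where
\(\mathsf e(\rho,\psi):=-2(e^{2r^0}-a^2)\rho-2(\varphi^0_\xi-k)\psi_\xi\). Each
remainder has the form \(O(\eta)\rho_\xi+O(\eta^{3/2})\psi_\xi\), with
coefficients measured in \(W^{1,\infty}\). The coefficients of \(\mathsf e\) are
\(O(\eta)\), and their \(\xi\)-derivatives are \(O(\eta^2)\).

Direct multiplication gives
\begin{equation}\label{eq:nonres}
 \Theta:=bP-P_1P_2=(1+\alpha^2)z^2-4\gamma kz+2a^2\nu .
\end{equation}
For real \(k\in[k_0,k_1]\), neither \(P\) nor \(\Theta\) vanishes on the imaginary
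axis. For \(\Theta\) this uses \(\gamma k\ne0\) and \(\nu>0\). The same holds for
nearby complex \(k\). Hence \(P^{-1}\) and \(\Theta^{-1}\) are convolutions with
exponentially decaying kernels, depend holomorphically on \(k\), and gain two
derivatives in our norms. The multiplier \(Q:=-\nu P/\Theta\) and its inverse
are bounded. Since \(Q=1\) at \(z=0\),
\begin{equation}\label{eq:Q}
 \norm{(1-Q^{-1})G}_1\lesssim\norm{G_\xi}_0 .
\end{equation}

Apply Lemma~\ref{lem:scalar} to \(f:=Q(F_2-zP_2P^{-1}F_1)\), and put
\[
 \rho':=P^{-1}(F_1-P_1\psi_\xi),\qquad
 \rho'':=-P^{-1}\bigl(\chi_{n+2}\,\mathsf e(\rho',\psi)\bigr),\qquad
 \rho:=\rho'+\rho''.
\]
On \(S_{n+1/2}\) the lemma yields
\[
 \norm{\rho'}_0\lesssim\eta^{-1},\quad
 \norm{\rho'_\xi}_2\lesssim\eta^{-1/2},\quad
 \norm{\rho''}_0\lesssim1,\quad
 \norm{\rho''_\xi}_2\lesssim\eta^{1/2},\quad
 \norm{G_\xi}_0\lesssim d^{-1/2}+\eta^{1/2}.
\]
On \(S_{n+1}\) we also have \(\norm{\dot\rho}_1\lesssim d^{-1/2}\). For
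\(P^{-1}F_1\) and \(\rho''\) this follows from Cauchy's inequality. For
\(P^{-1}P_1\psi_\xi\) it follows from the bound on \(\dot\psi_\xi\) and from
\(\dot k=o(1)\).

By \eqref{eq:nonres} and the equation for \(\psi\),
\[
 P_2\rho'_\xi+b\psi_{\xi\xi}
 =zP_2P^{-1}F_1-Q^{-1}\nu\psi_{\xi\xi}=F_2-Q^{-1}G .
\]
On \(|\xi|\le(n+2)\ell\) we thus obtain
\begin{align*}
 \Lc_1(\rho,\psi)-F_1&=\dot\rho+\mathsf e(\rho'',0)+\mathrm{rem},\\
 \Lc_2(\rho,\psi)-F_2&=(1-Q^{-1})G+\beta\dot\rho+P_2\rho''_\xi+\mathrm{rem}.
\end{align*}
By the bounds above and \eqref{eq:Q}, every term on the right is
\(O(d^{-1/2}+\eta^{1/2})\) in \(\norm\cdot_1\). Take
\(v:=\chi_{n+1}(\rho,\psi)\). Then \(\chi_{n+1}F=F\), and the commutator of
\(\Lc\) with the cutoff contributes \(O(\ell^{-1}\eta^{-2})=O(\eta)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
Write \(E(u^0+V)=E(u^0)+\Lc V+\Qc(V)\). The term \(\Qc\) is a pointwise function
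of \((\rho,\rho_\xi,\psi_\xi)\) that vanishes to second order. Since
\(\norm\cdot_1\) is an algebra norm up to a constant,
\[
 \norm{\Qc(V+v)-\Qc(V)}_1\lesssim([V]+[v])[v]
 \qquad\text{if }[V]+[v]\le1.
\]
Let \(V_1=0\). Given \(V_n\) on \(S_n\), supported in \(|\xi|\le(n+1)\ell\), set
\[
 g_n:=\chi_nE(u^0)+\Lc V_n+\Qc(V_n),\qquad
 \mathsf g_n:=\sup_{S_n}\norm{g_n}_1.
\]
Let \(v_n\) be given by Lemma~\ref{lem:approx} for \(F=-g_n\), using linearity,
and put \(V_{n+1}=V_n+v_n\). Then
\[
 g_{n+1}=(\chi_{n+1}-\chi_n)E(u^0)+(\Lc v_n+g_n)+\Qc(V_n+v_n)-\Qc(V_n).
\]
By \eqref{eq:u0-res}, \(\mathsf g_1\lesssim\eta^{5/2}\) and
\[
 \mathsf g_{n+1}\lesssim\eta^{5/2}e^{-\theta\eta n\ell}
 +\Bigl(d^{-1/2}+\eta^{1/2}+\eta^{-2}\sum_{j\le n}\mathsf g_j\Bigr)\mathsf g_n .
\]
Fix \(d\) large, independently of \(\eta\). For small \(\eta\), induction gives
\(\mathsf g_n\lesssim\eta^{5/2}2^{-n}\) and hence
\(\sum_n[v_n]\lesssim\eta^{3/2}\).

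For real \(\tau\in[\Lambda,2\Lambda']\), define
\[
 V:=\sum_{n\ge1}\zeta\Bigl(\frac{\tau-\tau_{n+2}}d\Bigr)v_n,\qquad
 (r,\varphi):=u^0+V,\qquad B:=e^{r-i\varphi}.
\]
If \(\tau_{n+2}\le\tau\le\tau_{n+3}\), then \(V=V_n+\zeta v_n\). On
\(|\xi|\le n\ell\) we get
\[
 E(u^0+V)=g_n+\zeta\Lc v_n+O(|v_n|)+\Qc(V_n+\zeta v_n)-\Qc(V_n)=O(2^{-n}).
\]
Here \(n\ge\tau/(2d)-3\), so \(n\ell\ge\tau/\eta\), and we may take
\(c_*=(\log2)/(2d)\). The bound \eqref{eq:B} follows from \eqref{eq:u0-inv} and
\([V]\lesssim\eta^{3/2}\).
\end{proof}

\section{Exact solutions and defects}\label{sec:exact}

\subsection{A defect near the end of the band}

\begin{lemma}[A defect on an unstable manifold]\label{lem:Z}
If \(k_1<1\) is close to one and \(a=\sqrt{1-k_1^2}\), then \eqref{eq:cgl} has a
solution \(Z=ae^{-i(k_1x+\gamma k_1^2t)}(1+w_Z)\) on \(t\le1\) with
\[
 |Z|\le2,\qquad |w_Z|+|\partial_xw_Z|\lesssim e^{t/2},
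\]
and with a defect in \([-1,1]\times[0,2\pi]\).
\end{lemma}

\begin{proof}
Write \((1+w)(|1+w|^2-1)=w+\bar w+\mathsf n(w)\), where
\(\mathsf n(w)=O(|w|^2)\), and let \(\eps=a^2/k_1^2\). In the variables
\((k_1^2t,k_1x)\), the equation for \(w_Z\) is
\[
 w_t=L_\eps w-\eps(1+i\beta)\mathsf n(w),\qquad
 L_\eps w:=(1+i\alpha)(w_{xx}-2iw_x)-\eps(1+i\beta)(w+\bar w).
\]
We work in \(H^2(\R/2\pi\mathbb Z)\), regarded as a real space. The operator
\(L_0\) multiplies \(e^{inx}\) by \((1+i\alpha)(2n-n^2)\). This number has real
part \(1\) for \(n=1\) and nonpositive real part otherwise. By bounded
perturbation, \(\norm{e^{tL_\eps}}\le e^{5t/4}\) for \(t\ge0\) and small \(\eps\).

Let \(\Pi_\eps\) be the spectral projection for the eigenvalues near
\(1\pm i\alpha\). Then \(w^0:=e^{tL_\eps}\Pi_\eps e^{ix}\) is defined for all
\(t\) and is \(O(e^{3t/4})\) for \(t\le1\). The equation
\[
 w^1(t)=-\eps\int_{-\infty}^te^{(t-t')L_\eps}
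 (1+i\beta)\,\mathsf n(w^0+w^1)(t')\,dt'
\]
is solved by contraction in the norm
\(\sup_{t\le1}e^{-3t/2}\norm{w^1(t)}_{H^2}\), with \(w^1=O(\eps)\). Put
\(w_Z=w^0+w^1\). As \(k_1\to1\), the function \(1+w_Z\) converges locally
uniformly to \(1+e^{t+i(x+\alpha t)}\). This limit has exactly one zero in
\([-1,1]\times[0,2\pi]\), namely \((0,\pi)\), and that zero is nondegenerate.
\end{proof}

We fix such a \(k_1\), let \(0<k_0<k_1\), and take \(B\) from
Proposition~\ref{prop:source}. In the coordinates \((t,\xi)\), the function
\(B(1+w)\) solves \eqref{eq:cgl} if and only if
\begin{equation}\label{eq:w}
 \Mc w+(1+i\beta)\fa_0\,\mathsf n(w)+\Rc\,(1+w)=0,
\end{equation}
where
\begin{gather*}
 \Mc w:=w_t-(1+i\alpha)w_{\xi\xi}+\fa_1w_\xi+(1+i\beta)\fa_0(w+\bar w),\\
 \fa_0:=|B|^2,\qquad \fa_1:=2\gamma k_*-2(1+i\alpha)B_x/B .
\end{gather*}
By \eqref{eq:inviscid} and \eqref{eq:B}, the pair \((\fa_0,\fa_1)\) is everywhere
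within \(O(\eta)\) of the compact set
\[
 \mathcal K:=\{(1-k^2,\,-2\beta k+2ik):\ k_0\le k\le k_1\}.
\]

\subsection{The dispersion relation}

For constant \((\fa_0,\fa_1)\), regard \(\Mc\) as a real \(2\times2\) system. Let
\(p(\lambda,z)\) be the determinant of its symbol, with
\((\partial_t,\partial_\xi)\) replaced by \((\lambda,z)\).

\begin{lemma}[Transversality]\label{lem:symbol}
Assume \eqref{eq:range}. For every small \(\sigma>0\) and every \(M\) there is
\(c>0\) such that
\begin{equation}\label{eq:symbol}
 |p|+|p_z+\varsigma p_\lambda|\ge c\,(1+|\lambda|+|z|^2)^2
\end{equation}
whenever \(\varsigma\in[-2M,2M]\), \(|\Re\lambda-\sigma|+|\Re z|\le c\), and
\((\fa_0,\fa_1)\) is within distance \(c\) of \(\mathcal K\).
\end{lemma}

\begin{proof}
The parabolic principal part of \(p\) is
\((\lambda-(1+i\alpha)z^2)(\lambda-(1-i\alpha)z^2)\), so \eqref{eq:symbol} holds
at large frequencies. By compactness, it remains to show that \(p_\lambda\) and
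\(p_z\) are linearly independent over \(\R\) at every zero of \(p\) with
\(\Re\lambda=\sigma\), \(z=iq\in i\R\), and coefficients in \(\mathcal K\).

With \(a^2=1-k^2\) and \(\mathsf m=\alpha q^2+2ikq\), one computes
\[
 p=(y+i\omega)^2-\bigl(a^4-\mathsf m^2-2\beta a^2\mathsf m\bigr),\qquad
 y:=\sigma+q^2+a^2,\qquad \omega:=\Im\lambda-2\beta kq .
\]
The equation \(\Im p=0\) determines \(\omega\), and
\(\partial_\omega\Im p=2y>0\). Substituting this value of \(\omega\) gives
\(\Re p=-\mathcal G(q^2,\sigma)\), where, with \(u=q^2\),
\[
 \mathcal G(u,\sigma):=a^4-\alpha^2u^2+4k^2u-2\alpha\beta a^2u
 +\frac{4k^2u(\alpha u+\beta a^2)^2}{y^2}-y^2 .
\]
The Jacobian of \((\omega,q)\mapsto p\) at a zero is therefore nonzero exactly
when \(q\,\partial_u\mathcal G\ne0\). For \(\sigma>0\) we have
\(\mathcal G(0,\sigma)<0\), so \(q\ne0\). Moreover \(\mathcal G\to-\infty\)
uniformly as \(u\to\infty\). By compactness, it suffices to prove that all zeros
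of \(\mathcal G(\cdot,0)\) in \([0,\infty)\) are simple.

Put \(\mathsf A=1+\alpha^2\), \(\mathsf B=1+\beta^2\), \(h=u/a^2\) and
\(Y=\mathsf Ah+2b\). Then
\[
 \mathcal G(u,0)=u\Bigl[4k^2\,\frac{hY+\mathsf B}{(h+1)^2}-a^2Y\Bigr],\qquad
 hY+\mathsf B=(h+1)^2+(\alpha h+\beta)^2>0 .
\]
The bracket is positive when \(Y\le0\), and in particular at \(u=0\). Hence the
zero \(u=0\) is simple. At any other zero, \(0<Y\le\mathsf Ah\) and
\[
 \frac{h+\mathsf B/Y}{(h+1)^2}=\frac{a^2}{4k^2}.
\]
The left side has negative \(h\)-derivative if and only if
\[
 1-h<\frac{\mathsf A\mathsf B(h+1)}{Y^2}+\frac{2\mathsf B}Y .
\]
Since \(Y\le\mathsf Ah\), the right side is at least
\((\mathsf B/\mathsf A)(3h+1)/h^2\). The maximum of \(h^2(1-h)/(3h+1)\) over
\(h>0\) is attained at \(h=1/\sqrt3\) and equals
\(1/(9+6\sqrt3)<1/19\le\mathsf B/\mathsf A\). The inequality follows.
\end{proof}

\subsection{A right inverse on a backward cone}

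Fix \(0<\sigma<\min\{c_*,1/2\}\) as in Lemma~\ref{lem:symbol}, and let
\(M:=2\gamma+C_1+1\), with \(C_1\) from Lemma~\ref{lem:cauchy}. We choose, in
this order, a small \(\mu\), a large \(K\), a large \(R\), a small \(\eta\), and
a large \(\Lambda\). With \(T:=\Lambda'-\Lambda\), set
\[
 \Gamma:=\{-T\le t\le-R,\ |\xi|\le M|t|\},\qquad
 \Gamma':=\{-2T\le t\le-R/2,\ |\xi|\le2M|t|\}.
\]
The function \(B\) is defined on \(\Gamma'\). Our weight is
\[
 W(t,\xi):=\sigma t+\frac{\mu\xi^2}{2|t|}+g(\xi),\qquad
 g''(\xi)=(R+|\xi|)^{-3/2},\qquad g(0)=g'(0)=0 .
\]
Its Hessian is
\[
 g''\,d\xi^2+\frac\mu{|t|}\Bigl(d\xi+\frac\xi{|t|}\,dt\Bigr)^2.
\]
Let \(m:=g''+\mu/|t|\). At each point of \(\Gamma'\), the Hessian is at least
\(\frac m2(d\xi+\varsigma\,dt)^2\) for some \(|\varsigma|\le2M\). Since
\(|g'|\le2R^{-1/2}\), we can fix \(\mu\) so that, for all large \(R\),
\begin{equation}\label{eq:W}
 \sigma t\le W\le\sigma t/2,\qquad |W_t-\sigma|+|W_\xi|\le c
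 \qquad\text{on }\Gamma',
\end{equation}
with \(c\) from Lemma~\ref{lem:symbol}. Direct differentiation also gives
\begin{equation}\label{eq:slow}
 |\nabla m|+|\nabla^3W|\lesssim R^{-1/4}m^{3/2},\qquad
 |t|^{-1}\lesssim m\lesssim R^{-1}\qquad\text{on }\Gamma'.
\end{equation}
Implicit constants below are independent of \(K\), \(R\), \(\eta\) and
\(\Lambda\). We write \(\norm f_W:=\norm{e^{-W}f}_{L^2(\Gamma)}\) and
\(\mathsf Dv:=(v,v_t,v_\xi,v_{\xi\xi})\).

\begin{proposition}[Weighted right inverse]\label{prop:inverse}
There is a linear map \(\Tc\) such that, whenever \(\norm f_W<\infty\), the
function \(v=\Tc f\) is supported in \(\Gamma'\), solves \(\Mc v=f\) on
\(\Gamma\), and satisfies
\[
 \norm{m^{1/2}e^{-W}\mathsf Dv}_{L^2}\lesssim\norm f_W .
\]
In particular, \(v\) is continuous and
\(|v|\lesssim|t|^{1/2}e^{\sigma t/2}\norm f_W\).
\end{proposition}

\begin{proof}
By \eqref{eq:slow}, the function \(\varrho:=Km^{-1/2}\) has a small Lipschitz
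constant when \(R\) is large. Choose a maximal disjoint family of discs with
centers \(y_j\in\Gamma\) and radii \(\varrho(y_j)/3\). The concentric discs
\(O_j\) of radii \(\varrho_j:=\varrho(y_j)\) cover \(\Gamma\). The discs \(3O_j\)
lie in \(\Gamma'\) and have bounded overlap. Let \(m_j=m(y_j)\), and let \(V\)
be the quadratic Taylor polynomial of \(W\) at \(y_j\). On \(3O_j\),
\[
 m\asymp m_j,\qquad |W-V|\le1,\qquad
 |\nabla V-\nabla W(y_j)|\lesssim Km_j^{1/2}.
\]
Let \(\Mc_j\) be \(\Mc\) with its coefficients frozen at \(y_j\), and let \(p\) be
its determinant. We write \(\partial=(\partial_t,\partial_\xi)\).

We first solve the frozen equation. By \eqref{eq:symbol}, \eqref{eq:W} and
Plancherel's theorem, every \(\phi\in C_c^\infty(3O_j)\) satisfies
\[
 \sum_{2i+l\le4}\norm{\partial_t^i\partial_\xi^l\phi}_{L^2}\lesssim
 \norm{p(\nabla W(y_j)-\partial)\phi}_{L^2}
 +\norm{(p_z+\varsigma p_\lambda)(\nabla W(y_j)-\partial)\phi}_{L^2}.
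\]
Replacing \(\nabla W(y_j)\) by \(\nabla V\) changes the right side by
\(O(Km_j^{1/2})\) times the left side. This error is absorbed when \(R\) is
large. Now take \(\phi=e^Vu\), and choose \(\varsigma\) from the lower bound on
the Hessian at \(y_j\). Lemma~\ref{lem:treves} gives
\[
 \norm{e^Vu}_{L^2}\lesssim m_j^{-1/2}\norm{e^Vp(-\partial)u}_{L^2},\qquad
 u\in C_c^\infty(3O_j).
\]
By duality, for each \(f_j\in L^2(3O_j;\R^2)\) the equation
\(p(\partial)u_j=f_j\) has a solution in \(3O_j\) with
\[
 \norm{e^{-W}u_j}_{L^2(3O_j)}\lesssim m_j^{-1/2}\norm{e^{-W}f_j}_{L^2}.
\]
We take the solution of least weighted norm, which depends linearly on \(f_j\).

The operator \(p(\partial)\) is parabolic, and \(e^W\) varies by a bounded factor
on unit discs. Interior estimates on such discs extend the last bound, on
\(2O_j\), to \(\partial_t^i\partial_\xi^lu_j\) for \(2i+l\le4\). Let \(v_j\) be the
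adjugate matrix of \(\Mc_j\) applied to \(u_j\). Then
\begin{equation}\label{eq:local}
 \Mc_jv_j=f_j,\qquad
 \norm{e^{-W}\mathsf Dv_j}_{L^2(2O_j)}
 \lesssim m_j^{-1/2}\norm{e^{-W}f_j}_{L^2}.
\end{equation}

Next we claim that
\begin{equation}\label{eq:osc}
 \operatorname{osc}_{2O_j}(\fa_0,\fa_1)\le C_{K,R}\,\eta^{1/4}m_j^{1/2}.
\end{equation}
Indeed, \(m\gtrsim1/\tau\) and \(m\ge(R+|\xi|)^{-3/2}\). The right side of
\eqref{eq:B} is therefore at most \(C_R\eta^{1/4}m^{1/2}\). By
\eqref{eq:inviscid}, the oscillation of \(k_*\) and of \(k^\inv\) on either side
of \(\xi=0\) is \(O(\eta\varrho_j/\tau)=O(K\eta m_j^{1/2})\). If the disc meets
\(\xi=0\), then \(m_j\gtrsim R^{-3/2}\), and the jump \(2\eta\) of \(k^\inv\) is at
most \(C_R\eta m_j^{1/2}\). This proves \eqref{eq:osc}.

Partition \(\Gamma\) into measurable subsets of the discs \(O_j\), and split
\(f=\sum f_j\) accordingly. Take cutoffs \(\Xi_j\in C_c^\infty(2O_j)\) that equal
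one on \(O_j\) and whose first and second derivatives are
\(O(\varrho_j^{-1})\). Put \(\Tc_0f:=\sum\Xi_jv_j\). On \(\Gamma\),
\[
 \Mc\Tc_0f-f=\sum_j\bigl([\Mc_j,\Xi_j]v_j+(\Mc-\Mc_j)(\Xi_jv_j)\bigr).
\]
By \eqref{eq:local}, \eqref{eq:osc} and bounded overlap,
\[
 \norm{\Mc\Tc_0f-f}_W\le\bigl(CK^{-1}+C_{K,R}\eta^{1/4}\bigr)\norm f_W
 \le\tfrac12\norm f_W .
\]
A Neumann series defines \(\Tc:=\Tc_0(\Mc\Tc_0)^{-1}\), and its bound follows
from \eqref{eq:local}. In one space dimension, \(\mathsf Dv\in L^2\) controls
\(v\) locally in \(C^0\). With \eqref{eq:W} and \eqref{eq:slow}, this gives the
pointwise estimate.
\end{proof}

\subsection{The nonlinear correction and the defect}

\begin{proposition}[From small wave number to a defect]\label{prop:defect}
Assume \eqref{eq:range} and let \(0<k_0<k_1\). For every sufficiently large
\(T\), there is a solution \(A\) of \eqref{eq:cgl} on \([-T,\infty)\times\R\)
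with a defect in \([-1,1]\times[0,2\pi]\). Its datum \(A^\flat=A(-T)\) is
continuous, is bounded by \(2\), and satisfies
\[
 \sup_x\bigl||A^\flat(x)|-1\bigr|
 +\sup_{|x-x'|\le1}|A^\flat(x)-A^\flat(x')|\le3k_0 .
\]
\end{proposition}

\begin{proof}
We first solve \eqref{eq:w} on \(\Gamma\) in the form \(w=w_Z+v\). Let \(f_0\) be
the left side of \eqref{eq:w} at \(w=w_Z\). The function \(w_Z\) solves the same
equation with \((B_x/B,|B|^2,\Rc)\) replaced by \((-ik_1,1-k_1^2,0)\). Since
\(k_*=k_1\) at \(t=0\), Proposition~\ref{prop:source} and Lemma~\ref{lem:Z} give
\[
 |f_0|\lesssim\eta|t|e^{t/2}+e^{-c_*(\Lambda+|t|)}.
\]
As \(\sigma<\min\{c_*,1/2\}\), it follows that \(\norm{f_0}_W\lesssim\eta\) for
large \(\Lambda\). With \(v=\Tc f\), equation \eqref{eq:w} becomes
\[
 f=-f_0-(1+i\beta)\fa_0\bigl[\mathsf n(w_Z+\Tc f)-\mathsf n(w_Z)\bigr]
 -\Rc\,\Tc f .
\]
On the ball \(\norm f_W\le1\), Proposition~\ref{prop:inverse} bounds the
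Lipschitz constant of the right side by
\[
 C\sup_{t\le-R}|t|^{1/2}
 \bigl(e^{t/2}+|t|^{1/2}e^{\sigma t/2}+e^{c_*t}\bigr).
\]
This is at most \(1/2\) for large \(R\). We obtain a solution
\(\widehat A=B(1+w_Z+v)\) of \eqref{eq:cgl} on \(\Gamma\) with
\begin{equation}\label{eq:v}
 |v|\lesssim\eta|t|^{1/2}e^{\sigma t/2},\qquad |\widehat A|\le2 .
\end{equation}

Let \(A^\flat=\widehat A(-T)\) on \(|\xi|\le MT\), and extend it continuously by
constants. At \(t=-T\) we have \(k^\inv=k_0+O(\eta)\) on this interval, and
\(w_Z+v\) is exponentially small in \(T\). By \eqref{eq:B}, \(A^\flat\) has the
stated properties. Let \(A\) be the solution on the line with this datum.

To compare \(A\) with \(\widehat A\), consider
\(D:=\zeta(M|t|-|\xi|)(A-\widehat A)\), which vanishes at \(t=-T\). It satisfies
an equation as in Lemma~\ref{lem:cauchy}(ii). The forcing terms \(f_1,f_2\) are
bounded and supported where \(M|t|-1\le|\xi|\le M|t|\). Since
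\(|X|\le2\gamma|t|\), we have \(|x|\ge(C_1+1)|t|-1\) on this set. Hence
\[
 \frac d{dt}\norm D_{(0)}^2\le C_1\norm D_{(0)}^2+Ce^{-2(C_1+1)|t|},\qquad
 \text{so}\qquad \norm{D(-R)}_{(0)}^2\lesssim e^{-2(C_1+1)R}.
\]
After multiplying \(Z\) by a constant of modulus one, \eqref{eq:B} and
\eqref{eq:v} give \(|\widehat A-Z|\le C_R\eta\) on \(\Gamma\cap\{t=-R\}\). A second
application of Lemma~\ref{lem:cauchy}(ii) yields
\[
 \sup_{|t|\le1}\norm{A(t)-Z(t)}_{(0)}^2\lesssim
 e^{C_1R}\bigl(e^{-2(C_1+1)R}+C_R\eta^2\bigr).
\]
The right side is as small as we wish if first \(R\) is large and then \(\eta\)
is small. The derivatives of \(A\) and \(Z\) are uniformly bounded for
\(|t|\le1\). Thus \(A\) is uniformly close to \(Z\) on
\([-1,1]\times[0,2\pi]\), and it has a defect there.

Finally, \(\eta\) is now fixed and \(\Lambda\) is any sufficiently large number.
Therefore \(T=\Lambda(e^{(k_1-k_0)/\eta^2}-1)\) takes every sufficiently large
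value.
\end{proof}

\appendix
\section{Notation and auxiliary estimates}\label{app}

We write \(f\lesssim g\) for \(f\le Cg\), and \(f\asymp g\) if also
\(g\lesssim f\). The dependence of the constants is specified in each section.
For \(x_0\in\R\), set
\[
 \norm f_{(x_0)}^2:=\int_\R e^{-2|x-x_0|}|f(x)|^2\,dx .
\]
Both lemmas below are known; see \cite{Collet} and \cite{Treves}. We include
short proofs of the forms that we use.

\begin{lemma}[Global bounds and local stability]\label{lem:cauchy}
There are constants \(C_0\ge2\) and \(C_1\), depending only on \(\alpha\) and
\(\beta\), with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A continuous datum bounded by \(2\) generates a unique bounded global
solution of \eqref{eq:cgl}, and \(|A|\le C_0\). After time \(1\), each derivative
of \(A\) is bounded independently of the datum.
\item Suppose that \(D\) is bounded and
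\(D_t-(1+i\alpha)D_{xx}=F+f_1+\partial_xf_2\), where \(|F|\le L_*|D|\) and \(L_*\)
is the Lipschitz constant of \((1+i\beta)(1-|A|^2)A\) on \(|A|\le C_0\). Then
\[
 \frac d{dt}\norm D_{(x_0)}^2\le
 C_1\bigl(\norm D_{(x_0)}^2+\norm{f_1}_{(x_0)}^2+\norm{f_2}_{(x_0)}^2\bigr).
\]
This applies, with \(f_1=f_2=0\), to the difference of two solutions as in
\textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), test with \(e^{-2|x-x_0|}\bar D\) and absorb the terms containing
\(D_x\) into the dissipation. For a local solution \(A\), the same calculation
and Jensen's inequality give
\[
 \frac d{dt}\norm A_{(x_0)}^2\le C\norm A_{(x_0)}^2-2\norm A_{(x_0)}^4.
\]
Thus \(A\) is bounded in \(L^2\) on unit intervals, uniformly in space and time.
Duhamel's formula then gives, for \(0<h\le1\),
\[
 \norm{A(t_0+h)}_{L^\infty}\lesssim h^{-1/4}
 +\int_0^h(h-h')^{-1/2}\norm{A(t_0+h')}_{L^\infty}\,dh',
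\]
where \(h^{-1/4}\) may be replaced by \(1\) if \(t_0=0\). Gronwall's inequality
and parabolic regularity prove (i).
\end{proof}

\begin{lemma}[Tr\`eves' inequality]\label{lem:treves}
Let \(p\) be a polynomial of degree at most four in two variables. Let \(V\) be
a real quadratic polynomial on \(\R^2\) whose Hessian satisfies
\(\nabla^2V\ge h\,\mathbf e\otimes\mathbf e\), where \(h>0\) and
\(\mathbf e\in\R^2\). Then
\[
 h\,\norm{e^V(\mathbf e\cdot\nabla p)(\partial)u}_{L^2}^2
 \le2\,\norm{e^Vp(\partial)u}_{L^2}^2,\qquad u\in C_c^\infty(\R^2).
\]
\end{lemma}

\begin{proof}
After a rotation, \(\nabla^2V=\operatorname{diag}(h_1,h_2)\) with \(h_j\ge0\).
The operators \(\mathsf a_j=\partial_j-\partial_jV\) commute, and
\([\mathsf a_i^*,\mathsf a_j]=2h_j\delta_{ij}\). For \(\phi=e^Vu\), the Leibniz
rule gives
\[
 \norm{p(\mathsf a)\phi}_{L^2}^2=\sum_{\kappa\in\mathbb N_0^2}
 \frac{(2h_1)^{\kappa_1}(2h_2)^{\kappa_2}}{\kappa!}\,
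 \norm{(\partial^\kappa\bar p)(\mathsf a^*)\phi}_{L^2}^2 .
\]
Apply this identity to \(\partial_jp\), multiply by \(2h_j\), and sum over \(j\).
The result is the same series with an extra factor \(|\kappa|\le4\). Hence
\[
 \sum_jh_j\norm{(\partial_jp)(\mathsf a)\phi}_{L^2}^2
 \le2\norm{p(\mathsf a)\phi}_{L^2}^2 .
\]
By hypothesis, \(\sqrt h\,\mathbf e=(\nabla^2V)^{1/2}\mathbf e'\) for some
\(|\mathbf e'|\le1\). The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} I.~S. Aranson and L.~Kramer, \emph{The world of the complex
Ginzburg--Landau equation}, Rev. Mod. Phys. \textbf{74} (2002), 99--143.

\bibitem{vB} G.~van Baalen, \emph{Phase turbulence in the complex
Ginzburg--Landau equation via Kuramoto--Sivashinsky phase dynamics}, Comm.
Math. Phys. \textbf{247} (2004), 613--654.

\bibitem{Brusch} L.~Brusch, A.~Torcini, M.~van Hecke, M.~G. Zimmermann and
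M.~B\"ar, \emph{Modulated amplitude waves and defect formation in the
one-dimensional complex Ginzburg--Landau equation}, Physica D \textbf{160}
(2001), 127--148.

\bibitem{Chate} H.~Chat\'e, \emph{Disordered regimes of the one-dimensional
complex Ginzburg--Landau equation}, arXiv:patt-sol/9310001.

\bibitem{Collet} P.~Collet, \emph{Thermodynamic limit of the Ginzburg--Landau
equations}, Nonlinearity \textbf{7} (1994), 1175--1190.

\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel and G.~Schneider, \emph{The
dynamics of modulated wave trains}, Mem. Amer. Math. Soc. \textbf{199} (2009),
no.~934.

\bibitem{EGW} J.-P. Eckmann, Th.~Gallay and C.~E. Wayne, \emph{Phase slips and
the Eckhaus instability}, Nonlinearity \textbf{8} (1995), 943--961.

\bibitem{EG} D.~A. Egolf and H.~S. Greenside, \emph{Characterization of the
transition from defect to phase turbulence}, Phys. Rev. Lett. \textbf{74}
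(1995), 1751--1754.

\bibitem{GX} J.~Goodman and Z.~Xin, \emph{Viscous limits for piecewise smooth
solutions to systems of conservation laws}, Arch. Rational Mech. Anal.
\textbf{121} (1992), 235--265.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators IV}, Springer, 1985.

\bibitem{KKS} K.~Khanin, D.~Khmelev and A.~Sobolevskii, \emph{A blow-up
phenomenon in the Hamilton--Jacobi equation in an unbounded domain}, Contemp.
Math. \textbf{377} (2005); arXiv:math/0312395.

\bibitem{KT} Y.~Kuramoto and T.~Tsuzuki, \emph{Persistent propagation of
concentration waves in dissipative media far from thermal equilibrium}, Progr.
Theoret. Phys. \textbf{55} (1976), 356--369.

\bibitem{LKK} Y.~Lin, A.~van Kan and E.~Knobloch, \emph{Wave number dynamics in
the real and complex Ginzburg--Landau equations}, arXiv:2604.12847.

\bibitem{Neishtadt} A.~I. Neishtadt, \emph{The separation of motions in systems
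with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984),
133--139.

\bibitem{vSH} W.~van Saarloos and P.~C. Hohenberg, \emph{Fronts, pulses,
sources and sinks in generalized complex Ginzburg--Landau equations}, Physica D
\textbf{56} (1992), 303--367.

\bibitem{Sattinger} D.~H. Sattinger, \emph{On the stability of waves of
nonlinear parabolic systems}, Adv. Math. \textbf{22} (1976), 312--355.

\bibitem{Shraiman} B.~I. Shraiman, A.~Pumir, W.~van Saarloos, P.~C. Hohenberg,
H.~Chat\'e and M.~Holen, \emph{Spatiotemporal chaos in the one-dimensional
complex Ginzburg--Landau equation}, Physica D \textbf{57} (1992), 241--248.

\bibitem{Treves} F.~Tr\`eves, \emph{Relations de domination entre op\'erateurs
diff\'erentiels}, Acta Math. \textbf{101} (1959), 1--139.

\end{thebibliography}
\end{document}
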